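\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\tr}{tr}

\title{Non-Cayley cores of normal Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Larose, Laviolette and Tardif asked in 1998 whether the core of a normal
Cayley graph is a normal Cayley graph. We show that it need not be a Cayley
graph of any group, even when the original group is elementary abelian.
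For every prime $p$ and every $m$, we construct a Cayley graph of an
elementary abelian $p$-group such that every transitive group of
automorphisms of its core has vertex stabilizers of order at least $m$.

The core is made from a translational tile whose layers are tiling
complements of one set. A commutator obstruction and a count in one fiber
exclude regular groups. We also give a $120$-vertex counterexample to the
original question. No computation is used.
\end{abstract}

\noindent\textbf{Keywords:} Cores, normal Cayley graphs, translational
tiles, regular subgroups.

\noindent\textbf{MSC (2020):} 05C25, 05C60, 05B45, 20B25.

\section{Introduction}

The core of a finite graph is its smallest retract. Cores inherit much of
the symmetry of a graph: the core of a vertex-transitive graph is
vertex-transitive~\cite{HT}. They do not inherit a Cayley structure in
general, because every vertex-transitive graph is a retract of a Cayley
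graph~\cite{Sab}.

A Cayley graph is \emph{normal} if its connection set is closed under
conjugation. This class, which contains all Cayley graphs of abelian
groups, has a special place in the theory of homomorphisms. Larose,
Laviolette and Tardif~\cite{LLT} proved that a graph $X$ is homomorphically
equivalent to a normal Cayley graph if and only if the Cartesian square
$X\,\square\,X$ maps homomorphically to $X$. They raised the following
question; see also~\cite[Question~1.2]{MPRR}.

\begin{question}\label{q}
Is the core of every normal Cayley graph a normal Cayley graph?
\end{question}

Earlier results point toward a positive answer. A normal Cayley graph can
be partitioned into copies of its core~\cite{Rob}, and any two vertices of
the core are interchanged by an automorphism~\cite{MPRR}. For Cayley graphs
of $\F_2^n$, called cubelike graphs, Ne\v set\v ril and
\v S\'amal~\cite{NS} asked whether the core is even cubelike. Man\v cinska,
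Pivotto, Roberson and Royle~\cite{MPRR} conjectured that it is, and proved
this for cores with at most $32$ vertices. Rao and Tan~\cite{RT} proved the
corresponding statement over $\F_p$ for graphs of very small or very large
degree.

We answer Question~\ref{q} negatively. In fact the core can be arbitrarily
far from having a regular group of automorphisms.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every prime $p$ and every $m\ge2$ there is a Cayley graph of an
elementary abelian $p$-group whose core $Z$ has the following property:
every transitive subgroup of $\Aut Z$ has vertex stabilizers of order at
least $m$. In particular, $Z$ is not a Cayley graph of any group.
\item There is a graph on $120$ vertices that is the core of a normal
Cayley graph but is not a normal Cayley graph.
\end{enumerate}
\end{theorem}

Part~(1) also rules out the conjecture of~\cite{MPRR} and its odd-prime
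analogue. A core that merely failed to be cubelike would not decide
Question~\ref{q}, since it could be a normal Cayley graph of another group.
Here all groups are excluded.

\begin{corollary}\label{cor}
If a finite group $R$ is not perfect, then some power $R^n$ has a normal
Cayley graph whose core is not a Cayley graph.
\end{corollary}

The layered formulation of part~(1) follows the work of Fan and Kadir on tiles
without spectra~\cite{FK}, which builds on~\cite{KM}. They place
complements of one tile in layers, so that the union tiles automatically,
and exclude a spectrum by counting in a fiber. Our count loosely resembles theirs, with a
regular group in place of a spectrum. Projection along the layered tiling
becomes a graph retraction. A regular group has only as many
layer-preserving elements as a layer has points, and we force it to have
more. The use of polynomials to twist layers is also reminiscent of work on
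the Cayley isomorphism problem; see~\cite{Som} and its references.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:layers}
turns layered tiles into cores, and Sections~\ref{sec:comm}
and~\ref{sec:fiber} establish the two obstructions. Part~(1) is proved in
Section~\ref{sec:elem}. Part~(2) is independent of the rest and is proved
in Section~\ref{sec:small}.

\section{Preliminaries on cores}\label{sec:prelim}

Graphs are finite and simple, and vector spaces are finite-dimensional over
$\F_p$. We write $T\oplus C=H$ if each element of $H$ is uniquely a sum of
an element of $T$ and an element of $C$. For a function $g$ on a vector
space, put $\partial_dg(b)=g(b+d)-g(b)$.

\begin{definition}
A \emph{retraction} is a homomorphism from a graph onto a subgraph that
fixes the subgraph pointwise. A graph is a \emph{core} if it has no
retraction onto a proper subgraph.
\end{definition}

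Every graph retracts onto a core, unique up to isomorphism, and
homomorphically equivalent graphs have the same core. A graph is a Cayley
graph exactly when its automorphism group has a regular subgroup.

\begin{lemma}\label{lem:coprime}
A vertex-transitive graph $X$ whose order is coprime to its independence
number $\alpha(X)$ is a core.
\end{lemma}

\begin{proof}
The core $X'$ is vertex-transitive, and homomorphically equivalent
vertex-transitive graphs have the same independence ratio~\cite{HT}. Thus
$\alpha(X)|X'|=\alpha(X')|X|$, so $|X|$ divides $|X'|$.
\end{proof}

\section{From layered tiles to cores}\label{sec:layers}

Let $H$ and $L$ be vector spaces and let $G=H\times L$. Suppose that
$0\in T\subset H$ and that $T\oplus C_y=H$ for every $y\in L$. As
in~\cite{FK}, the layered set
\[
 Y=\bigcup_{y\in L}(C_y\times\{y\})
\]
satisfies $Y\oplus(T\times\{0\})=G$. Write $x\in G$ as
$x=\pi(x)+(\tau(x),0)$ with $\pi(x)\in Y$ and $\tau(x)\in T$. Then $\pi$
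fixes $Y$ pointwise, and $|Y|$ is a power of $p$.

Fix subspaces $H_y\subset H$ with $H_0=0$ and $H_{-y}=H_y$. The
\emph{color} of $(e,y)\in G$ is $(e+H_y,y)$, and the color of a pair
$(x,x')$ is that of $x'-x$. Only $0$ has the color of $0$. We call these
data \emph{compatible} if
\begin{equation}\label{eq:compatible}
 x'-x=(e,y)\in Y-Y\quad\Longrightarrow\quad \tau(x')-\tau(x)\in H_y .
\end{equation}
In that case $\pi$ preserves the color of every pair with difference in
$Y-Y$. For $a\in G$, the map $v\mapsto\pi(v+a)$ is therefore a
color-preserving permutation of $Y$. Taking $a=v'-v$ shows that such
permutations act transitively.

\begin{lemma}\label{lem:graph}
Suppose the data are compatible. Let $c_1,\dots,c_{r-1}$ be distinct
nonzero colors occurring in $Y-Y$, where $r\ge3$ and $p\nmid r+1$. For
$v\in Y$, let $\rho$ be the number of $v'\in Y$ such that $(v,v')$ has one
of the colors $0,c_1,\dots,c_{r-1}$. Assume that
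\begin{equation}\label{eq:sparse}
 |Y|>2r(r+1)\rho .
\end{equation}
Let $\Gamma$ be the group of permutations of $Y$ preserving each $c_i$.
Then there are a vector space $K$ and a Cayley graph of $G\times K$ whose
core $Z$ has vertex set $Y\times K$, such that every $p$-subgroup of
$\Aut Z$ lies in $\Gamma\times K$. Here $K$ acts by translations.
\end{lemma}

\begin{proof}
Let $K$ be the sum-zero subspace of $\F_p^{r+1}$, with coordinate vectors
$e_0,\dots,e_r$. Call the vectors $e_i-e_j$, $i\ne j$, \emph{roots}. The
roots $u_i=e_i-e_{i-1}$ form a basis of $K$. Call a root \emph{plain} if it
is none of the $\pm u_i$. The plain roots span $K$, because the complement
of a path on at least four vertices is connected.

For $1\le i<r$, let $E_i\subset Y\times Y$ consist of the pairs with color
in $\{0,c_1,\dots,c_i\}$, and let $E_r=Y\times Y$. Then
\begin{equation}\label{eq:weights}
 |Y|<|E_1|<\dots<|E_r|.
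\end{equation}
These relations are symmetric when $p=2$. Define a graph $N$ on $Y\times K$
by joining
\[
 (v,k)\text{ to }(v',k+u_i)\ \text{ if }(v,v')\in E_i,
 \qquad
 (v,k)\text{ to }(v,k+u)\ \text{ if $u$ is plain}.
\]
Let $Z$ be the complement of $N$.

\emph{The retraction.} Adjacency of $(v,k)$ and $(v',k')$ in $Z$ depends
only on $k'-k$ and the color of $(v,v')$. Hence $Z$ is vertex-transitive.
Let $D$ be the set of differences of adjacent vertices of $Z$. By
compatibility, $\pi\times\mathrm{id}$ is a retraction of
$\Cay(G\times K,D)$ onto $Z$.

\emph{The graph $Z$ is a core.} A clique of $N$ projects injectively to a
subset of $K$ whose nonzero differences are roots. Translate this subset to
contain $0$. Any two of its nonzero elements have intersecting supports,
and if the supports differ, the elements agree in the common coordinate. If
two of them have the same support, they are opposite and there can be no
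third. Otherwise the supports are distinct, pairwise intersecting $2$-sets,
so there are at most $\max(3,r)=r$ of them. The points $(v,e_i-e_0)$ form a
clique of $N$, so $\alpha(Z)=r+1$. Lemma~\ref{lem:coprime} applies.

\emph{Automorphisms.} Put $\epsilon=1$ if $p=2$ and $\epsilon=2$ otherwise.
Two vertices in the same set $Y\times\{k\}$ have at least $\epsilon|Y|$
common neighbors in $N$, through edges of direction $\pm u_r$. Two vertices
in different such sets have at most $(\epsilon-1)|Y|$ common neighbors
joined to both by edges of this direction. Each vertex lies on at most
$r(r+1)\rho$ edges of other directions. By~\eqref{eq:sparse}, the second
kind of pair has fewer than $\epsilon|Y|$ common neighbors. Thus every
automorphism has the form
\[
 (v,k)\longmapsto(\sigma_k(v),\kappa(k)).
\]

Suppose its order is a power of $p$. Counting the edges between two sets
$Y\times\{k\}$ and using~\eqref{eq:weights} gives
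$\kappa(k+u_i)=\kappa(k)+\varepsilon_i(k)u_i$ with $\varepsilon_i(k)=\pm1$.
If $p=2$, then $\kappa$ is a translation. If $p$ is odd, injectivity gives
$\varepsilon_i(k+u_i)=\varepsilon_i(k)$, and computing $\kappa(k+u_i+u_j)$
in two ways gives $\varepsilon_i(k+u_j)=\varepsilon_i(k)$ for $j\ne i$. So
$\kappa$ is affine and its linear part has order at most $2$. That order is
a power of $p$, so $\kappa$ is again a translation.

The plain edges now show that $\sigma_k$ does not depend on $k$. This
permutation preserves every $E_i$, so it belongs to $\Gamma$.
\end{proof}

\section{A commutator obstruction}\label{sec:comm}

Let $B=\F_p^{\,p^2+1}$ and let $A$ be its space of linear forms. For a tuple
$z=(z_i)_{i\in I}$ in $A$ and $J\subset I$, write $z^J$ for the function
$\prod_{j\in J}z_j$ on $B$.

\begin{lemma}\label{lem:multi}
Let $|I|\le p^2$, and let $\Phi$ be a multilinear map from $A^I$ to the
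$\F_p$-valued functions on $B$. Suppose that $\partial_d\Phi(z)=0$ whenever
$z_i(d)=0$ for all $i$. Then there are unique multilinear forms $a_J$ on
$A^{I\setminus J}$ such that
\begin{equation}\label{eq:expansion}
 \Phi(z)=\sum_{J\subset I}a_J\bigl((z_i)_{i\notin J}\bigr)\,z^J .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|I|$. If $I$ is empty, $\Phi$ is a constant function.
Otherwise write $z=(x,z')$ with $x\in A$. The common kernel $B'$ of the
entries of $z'$ has dimension at least $2$. For $0\ne d\in B'$, the linear
map $x\mapsto\partial_d\Phi(x,z')$ vanishes when $x(d)=0$. So it equals
$x(d)\psi_d$ for a function $\psi_d$.

Let $d,e\in B'$ be independent, and choose $x$ with $x(d)=1$ and $x(e)=0$.
Since $\Phi(x,z')$ is invariant under translation by $e$, so is $\psi_d$,
and $\psi_{d+e}=\psi_d$. By symmetry $\psi_d=\psi_e$. Hence all the
$\psi_d$ equal one $B'$-invariant function $\Psi(z')$, and
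$\Phi(x,z')-x\Psi(z')$ is $B'$-invariant.

The map $\Psi$ is multilinear. Indeed, two tuples $z'$ differing in one
entry involve at most $p^2$ forms, so they have a common zero $d\ne0$. On
these tuples, and on linear combinations in that entry,
$\Psi=\partial_d\Phi(x,\cdot)$ for any fixed $x$ with $x(d)=1$. Now apply
the induction hypothesis to $\Psi$, and to $\Phi(x,\cdot)-x\Psi$ for $x$ in
a basis of $A$. This proves existence.

If the entries of $z$ are linearly independent, so are the functions $z^J$.
Moreover, a multilinear form in at most $\dim A$ variables is determined by
its values on independent tuples. To see this, work from left to right and
write any entry $x$ in the span of its predecessors as $(x+x')-x'$, with
$x'$ outside that span. Uniqueness follows.
\end{proof}

The span of the products of $p$ linear forms on $B$ contains $A$, because
$x^p=x$ as functions. Let $Q$ be the quotient of this span by $A$, and write
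$[\,\cdot\,]$ for classes in $Q$. For $d\in B$, let $Q_d$ be spanned by the
classes $[x_1\cdots x_p]$ with all $x_j(d)=0$. Choose representatives
$\tilde f$ depending linearly on $f\in Q$, and define
\[
 \eta:B\to Q^*,\qquad \eta(b)(f)=\tilde f(b).
\]
If $f\in Q_d$, then $\tilde f$ is the sum of a $d$-invariant function and a
linear form. Therefore
\begin{equation}\label{eq:eta}
 \partial_d\eta(b)|_{Q_d}\ \text{ does not depend on }b .
\end{equation}

Let $U$ be the space of symmetric $p$-linear forms on $Q$, and let $U_d$
consist of those that vanish on $Q_d\times\dots\times Q_d$. Thus $U_0=0$.
In characteristic $p$, the function $f\mapsto u(f,\dots,f)$ is linear for
each $u\in U$. This defines a linear map $\delta:U\to Q^*$. For
$\gamma,\gamma'\in Q^*$ we have
\begin{equation}\label{eq:veronese}
 \delta(\gamma^{\otimes p})=\gamma,
 \qquad
 \gamma|_{Q_d}=\gamma'|_{Q_d}\ \Longrightarrow\
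 \gamma'^{\otimes p}-\gamma^{\otimes p}\in U_d .
\end{equation}

\begin{definition}
A \emph{lift} of $s\in B$ is a function $g:B\to U$ such that
$\partial_dg(b)\in U_d$ for all $b,d\in B$, and such that
$\delta g-\partial_s\eta$ is constant.
\end{definition}

\begin{proposition}\label{prop:comm}
If $g_s$ is a lift of $s$ for each $s\in B$, then
$\partial_tg_s-\partial_sg_t$ is nonconstant for some $s,t\in B$.
\end{proposition}

\begin{proof}
For a $p\times p$ array $z=(z_{ij})$ of linear forms, put
\[
 \Phi_s(z)(b)=g_s(b)\bigl([z_{11}\cdots z_{1p}],\dots,
 [z_{p1}\cdots z_{pp}]\bigr).
\]
Lemma~\ref{lem:multi} gives an expansion~\eqref{eq:expansion} of $\Phi_s$.
The function $\Phi_s(z)$ is unchanged when we permute the rows or the
entries of one row. By uniqueness, the coefficients $a_J$ are permuted
accordingly.

First, $a_J=0$ whenever $J$ contains a full row. Set every entry of that
row equal to $x$, where $x$ and the entries of the other rows are
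independent. Then $\Phi_s(z)=0$, since $[x^p]=0$. Cyclically shifting the
row permutes the terms of~\eqref{eq:expansion}, and the terms in an orbit
are equal. Orbits of size $p$ contribute zero, so only sets $J$ containing
all or none of the row remain. Their monomials are $xz^{J_0}$ and
$z^{J_0}$, where $J_0$ ranges over the subsets of the other rows. These
functions are independent, which proves the claim.

If the complement of $J$ has exactly one position in each row, then $a_J$
is a symmetric $p$-linear form $F_s$ on $A$ that does not depend on $J$. We
claim that
\begin{equation}\label{eq:diagonal}
 F_s(x,\dots,x)=x(s).
\end{equation}
Let every row equal $(x_1,\dots,x_p)$, with the $x_j$ independent. By the
definition of a lift, $\Phi_s(z)$ is $\partial_s(x_1\cdots x_p)$ plus a
constant. Cyclically permuting the rows shows, as before, that only unions
of columns contribute to~\eqref{eq:expansion}. Since $x_j^p=x_j$, comparing
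the coefficients of $x_2\cdots x_p$ gives~\eqref{eq:diagonal}.

Now suppose that $\partial_tg_s-\partial_sg_t$ is constant for all $s,t$.
Take $z$ with independent entries. Let $J$ be the complement of the first
column together with the position $(1,2)$. Then $|J|=p^2-p-1>0$. The only
sets that properly contain $J$ and contain no full row are
$J\cup\{(1,1)\}$ and $J\cup\{(1,2)\}$. Write $x=z_{11}$, $x'=z_{12}$ and
$\mathbf y=(z_{21},\dots,z_{p1})$. The coefficients of $z^J$ in
$\partial_t\Phi_s(z)$ and $\partial_s\Phi_t(z)$ must agree, so
\begin{equation}\label{eq:commute}
 x'(t)F_s(x,\mathbf y)+x(t)F_s(x',\mathbf y)
 =x'(s)F_t(x,\mathbf y)+x(s)F_t(x',\mathbf y).
\end{equation}
By multilinearity this holds for all $x,x',\mathbf y$.

Let $s\ne0$ and $x(s)=0$. Choose $t\in\ker x$ independent of $s$, and $x'$
with $x'(s)=0$ and $x'(t)=1$. Then~\eqref{eq:commute} gives
$F_s(x,\mathbf y)=0$. Thus $F_s$ vanishes whenever one of its arguments
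vanishes at $s$.

Finally, take independent $s,t$ and forms with $x(s)=x'(t)=1$ and
$x(t)=x'(s)=0$. For $\mathbf y=(x,\dots,x)$, the left side
of~\eqref{eq:commute} is $1$ by~\eqref{eq:diagonal}. The right side is
$F_t(x',x,\dots,x)=0$, a contradiction.
\end{proof}

\section{The fiber-counting obstruction}\label{sec:fiber}

A regular group can have nontrivial commutators, so
Proposition~\ref{prop:comm} alone does not suffice. The next lemma shows
that commutators with values in many different subspaces produce fixed
points.

\begin{lemma}\label{lem:fiber}
Let $L$ and $W$ be vector spaces, with $\dim W=\ell\ge\nu\ge1$. Let $M$ be
a vector space of functions $L\to W$ that is invariant under translations
of $L$. Suppose that every $\nu$-dimensional subspace of $W$ contains all
the values of some nonconstant member of $M$. Then
$M_0=\{\mu\in M:\mu(0)=0\}$ satisfies
\[
 |M_0|\ge\tfrac12\,p^{\ell-2\nu}.
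\]
\end{lemma}

\begin{proof}
The fibers of evaluation at $0$ give $|M|\le p^\ell|M_0|$.

Suppose the values of a nonconstant $\mu\in M$ span a line. If a translate
of $\mu$ equals $\lambda\mu$, then $\lambda^p=1$, so $\lambda=1$. Hence some
translate is linearly independent of $\mu$. A linear combination of the two
is a nonzero member of $M_0$ whose values span the same line.

It follows that every $\nu$-dimensional subspace contains either the values
of a member of $M$ that span at least a plane, or the values of a nonzero
member of $M_0$. A fixed $j$-dimensional subspace of $W$ lies in a
proportion at most $p^{-j(\ell-\nu)}$ of the $\nu$-dimensional subspaces.
Therefore
\[
 1\le|M|\,p^{-2(\ell-\nu)}+|M_0|\,p^{-(\ell-\nu)}
  \le2|M_0|\,p^{2\nu-\ell}.\qedhere
\]
\end{proof}

\section{The elementary abelian examples}\label{sec:elem}

Keep the notation of Section~\ref{sec:comm}, and put $\nu=\dim\ker\delta$.
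This number depends only on $p$, and it is positive because
$\dim U>\dim Q$. Let $W$ be a vector space of large dimension $\ell$, and
let $\V$ be the set of its $\nu$-dimensional subspaces. Define
\[
 H=W\oplus(Q^*)^{\V},\qquad L=B^{\V}.
\]
Let $\delta_V:H\to Q^*$ be the projection to coordinate $V$. For $b\in B$,
let $b^V\in L$ have $b$ in coordinate $V$ and zero elsewhere.

For each $V\in\V$, choose a linear map $\lambda_V:U\to V$ that is bijective
on $\ker\delta$. Let $i_V(u)\in H$ have $W$-component $\lambda_V(u)$,
component $\delta u$ in coordinate $V$, and all other components zero. Then
\begin{equation}\label{eq:iV}
 i_V:U\to H\ \text{ is injective},\qquad i_V(U)\cap W=V .
\end{equation}
The common tile, its complements and the color subspaces are
\begin{align*}
 T&=\Bigl\{\sum_{V}i_V(\gamma_V^{\otimes p}):
      (\gamma_V)\in(Q^*)^{\V}\Bigr\},\\
 C_y&=\{w\in H:\delta_Vw=\eta(y_V)\text{ for all }V\},\\
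 H_y&=\sum_Vi_V(U_{y_V}).
\end{align*}
Let $Y$ be the layered set of Section~\ref{sec:layers}. Call a color
\emph{basic} if it occurs in $Y-Y$ and its $L$-component has the form
$d^V$, where $d=0$ is allowed.

\begin{proposition}\label{prop:data}
These data have the following properties.
\begin{enumerate}
\item $T\oplus C_y=H$ for every $y$, and the data are compatible.
\item A permutation of $Y$ that preserves each basic color has the form
\[
 (w,y)\longmapsto(w+g(y),\,y+s),
\]
where $s\in L$ and $g:L\to H$ satisfy, for all $y,V,d$,
\begin{equation}\label{eq:form}
 \partial_{d^V}g(y)\in i_V(U_d),\qquad
 \delta_Vg(y)=\eta(y_V+s_V)-\eta(y_V).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By~\eqref{eq:veronese}, $T$ contains exactly one point of each coset of
$W$, and $C_y$ is such a coset. So $T\oplus C_y=H$. For $x=(w,y)$ we have
\[
 \tau(x)=\sum_Vi_V\bigl(\gamma_V(x)^{\otimes p}\bigr),
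 \qquad \gamma_V(x)=\delta_Vw-\eta(y_V).
\]
Suppose $x'-x=(e,d)\in Y-Y$. Then $\delta_Ve=\partial_{d_V}\eta(b)$ for some
$b\in B$, so
\[
 \gamma_V(x')-\gamma_V(x)
 =\partial_{d_V}\eta(b)-\partial_{d_V}\eta(y_V).
\]
This functional vanishes on $Q_{d_V}$ by~\eqref{eq:eta}.
Now~\eqref{eq:veronese} gives $\tau(x')-\tau(x)\in H_d$.

(2) The colors with $L$-component zero record the exact difference of two
points of a layer. So the permutation has the form
$(w,y)\mapsto(w+g(y),\beta(y))$. The other basic colors give
$\beta(y+d^V)=\beta(y)+d^V$ and the first relation in~\eqref{eq:form}. Thus
$\beta$ is translation by some $s$. The second relation says that
$C_y+g(y)=C_{y+s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part~(1)]
Let $c_1,\dots,c_{r-1}$ be the nonzero basic colors, together with one
further color of $Y-Y$ if this is needed to make $p\nmid r+1$. We have
\[
 r\le\rho\le|W|\,(2+|\V||B|),\qquad |W|\le p^\nu|\V|,\qquad
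 |Y|=|W||B|^{|\V|}.
\]
For fixed $p$, the numbers $r$ and $\rho$ are bounded by a polynomial in
$|\V|$, whereas $|Y|$ is exponential in $|\V|$. So~\eqref{eq:sparse} holds
for large $\ell$. Lemma~\ref{lem:graph} gives a Cayley graph of
$H\times L\times K$ with core $Z$.

Let $P\le\Aut Z$ be transitive. Since $|Z|$ is a power of $p$, a Sylow
$p$-subgroup of $P$ is also transitive. We may therefore assume
$P\le\Gamma\times K$. By Proposition~\ref{prop:data}, $P$ acts on the $L$-
and $K$-coordinates by translations. Its commutator subgroup consequently
consists of maps
\[
 (w,y,k)\longmapsto(w+\mu(y),y,k),\qquad \mu:L\to W .
\]
The functions $\mu$ that occur form a vector space $M$. Conjugation by an
element of $P$ translates the argument of $\mu$, and $P$ induces every
translation of $L$. Hence $M$ is translation-invariant.

Fix $V\in\V$. For each $s\in B$, choose an element of $P$ that translates
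$L$ by $s^V$, and let $g_s$ be its function in
Proposition~\ref{prop:data}(2). Composing two such elements in both orders
shows that their commutator has the function
\[
 \mu_{s,t}=\partial_{t^V}g_s-\partial_{s^V}g_t\in M .
\]
By~\eqref{eq:form} and~\eqref{eq:iV}, all its values lie in
$i_V(U)\cap W=V$. The same relations show that
\[
 \bar g_s(b)=i_V^{-1}\bigl(g_s(b^V)-g_s(0)\bigr)
\]
is well defined and is a lift of $s$. Moreover,
\[
 \mu_{s,t}(b^V)=i_V\bigl(\partial_t\bar g_s(b)-\partial_s\bar g_t(b)\bigr).
\]
By Proposition~\ref{prop:comm}, some $\mu_{s,t}$ is nonconstant.

Thus $M$ satisfies the hypothesis of Lemma~\ref{lem:fiber}. The members of
$M_0$ give distinct elements of $P$ fixing any vertex with $y=0$. The vertex
stabilizers of $P$ therefore have order at least $\frac12p^{\ell-2\nu}$,
which is at least $m$ for large $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
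The group $R$ has a quotient of some prime order $p$. Pull back the
connection set of a graph from part~(1) along a surjective homomorphism
$R^n\to\F_p^n$. The resulting Cayley graph is normal. It is homomorphically
equivalent to the original graph, so it has the same core.
\end{proof}

\section{A $120$-vertex example}\label{sec:small}

Let $Z$ be the graph on the $120$ lines spanned by the roots of $E_8$, with
two lines adjacent when they are orthogonal. We use three known facts.
\begin{enumerate}
\item[(a)] After scaling, the $240$ roots are the units of the integral
octonions and are closed under multiplication~\cite{Cox}.
\item[(b)] $\Aut Z$ is the Weyl group of $E_8$ modulo $\pm1$. It is
transitive on edges and on non-edges~\cite[Chapter~10]{BVM}.
\item[(c)] A graph whose automorphism group is transitive on non-edges is
a core or has a complete core~\cite{CK}.
\end{enumerate}
The multiplication induced on the lines is that of the smallest of Paige's
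Moufang loops, whose association schemes were studied in~\cite{BS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part~(2)]
Left and right multiplication by a unit octonion are isometries. By~(a),
multiplication is therefore a homomorphism $Z\,\square\,Z\to Z$. By the
theorem of~\cite{LLT} quoted in the introduction, $Z$ is homomorphically
equivalent to a normal Cayley graph.

Normalize the roots by $(x,x)=2$. A clique of $Z$ has at most $8$ vertices.
For an independent set of size $n$, the Gram matrix of representative roots
has diagonal entries $2$ and other entries $\pm1$. Its rank modulo $2$ is
at least $n-1$, so $n\le9$. The chromatic number is thus at least
$120/9>8$, and the core is not complete. By~(b) and~(c), $Z$ is a core.

Suppose $Z$ were a normal Cayley graph of a group of order $120$. Left
translation by an element of order $5$ would be an automorphism commuting
with the transitive group of right translations. Lift it to an element $w$
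of order $5$ in the Weyl group. A lift of a right translation conjugates
$w$ to $\pm w$, and hence to $w$, because $-w$ has order $10$. So the
integer $(x,wx)$ is the same for all roots $x$. Since
$\sum_xxx^{\mathsf T}=60I$, summing over the roots gives
\[
 240\,(x,wx)=60\tr w .
\]
Thus $4$ divides $\tr w$. But a rational $8\times8$ matrix of order $5$ has
trace $3$ or $-2$, a contradiction.
\end{proof}

\section{Concluding remarks}

The core of a normal Cayley graph need not be a Cayley graph, and
restricting to elementary abelian groups gives no bound on the stabilizers
that a transitive group must have. The graphs in Section~\ref{sec:elem} are
very large, because the fiber count uses one copy of $B$ for every subspace
in $\V$. We have not tried to minimize their order, and we do not know
whether $120$ is the least order of a counterexample to Question~\ref{q}.

The construction also depends on high rank. It leaves open whether the core
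of a Cayley graph of a cyclic group must be a Cayley graph.

\begin{thebibliography}{99}
\bibitem{BS} E. Bannai and S.-Y. Song, The character tables of Paige's
simple Moufang loops and their relationship to the character tables of
$PSL(2,q)$, \emph{Proc. London Math. Soc.} 58 (1989), 209--236.
\bibitem{BVM} A. E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular
Graphs}, Cambridge University Press, 2022.
\bibitem{CK} P. J. Cameron and P. A. Kazanidis, Cores of symmetric graphs,
\emph{J. Aust. Math. Soc.} 85 (2008), 145--154.
\bibitem{Cox} H. S. M. Coxeter, Integral Cayley numbers, \emph{Duke Math.
J.} 13 (1946), 561--578.
\bibitem{FK} S. Fan and M. Kadir, Translational tiles without spectra in
finite abelian $p$-groups, arXiv preprint, September 2026.
\bibitem{HT} G. Hahn and C. Tardif, Graph homomorphisms: structure and
symmetry, in \emph{Graph Symmetry}, Kluwer, 1997, 107--166.
\bibitem{KM} M. N. Kolountzakis and M. Matolcsi, Tiles with no spectra,
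\emph{Forum Math.} 18 (2006), 519--528.
\bibitem{LLT} B. Larose, F. Laviolette and C. Tardif, On normal Cayley
graphs and hom-idempotent graphs, \emph{European J. Combin.} 19 (1998),
867--881.
\bibitem{MPRR} L. Man\v cinska, I. Pivotto, D. E. Roberson and G. F. Royle,
Cores of cubelike graphs, \emph{European J. Combin.} 87 (2020);
arXiv:1808.02051.
\bibitem{NS} J. Ne\v set\v ril and R. \v S\'amal, On tension-continuous
mappings, \emph{European J. Combin.} 29 (2008), 1025--1054.
\bibitem{RT} G. Rao and C. Tan, Cayley graphs on elementary abelian groups
of extreme degree have complete cores, arXiv:2501.18297.
\bibitem{Rob} D. E. Roberson, Cores of vertex transitive graphs,
arXiv:1302.4470.
\bibitem{Sab} G. Sabidussi, Vertex-transitive graphs, \emph{Monatsh. Math.}
68 (1964), 426--438.
\bibitem{Som} G. Somlai, Elementary abelian $p$-groups of rank $2p+3$ are
not CI-groups, arXiv:0911.2991.
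\end{thebibliography}

\end{document}
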